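\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ps}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\GV}{\mathsf{GV}}

\begin{document}

\title[A short proof of the Castelnuovo bound]
{A short proof of the Castelnuovo bound in large degree for complete intersection Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a smooth complete intersection Calabi-Yau threefold of degree $n$.
Di Gennaro, Rapagnetta and Sabatino proved that a one-dimensional subscheme of $X$ of degree $d\gg n$ has arithmetic genus at most
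$\frac{d^2}{2n}+\frac d2+1$. They also found the extremal curves, and deduced that the Gopakumar-Vafa invariants vanish above this bound.
We give a short proof of these results, valid for every $d>10n$. The argument takes place on a very general hyperplane section of $X$.
There, the classical Bogomolov inequality replaces the reduction by wall-crossing, and the general position theorem handles what is left.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective threefold with trivial canonical bundle and Picard number one, and let $n$ be the degree of its primitive polarization.
According to the Castelnuovo bound conjecture \cite[Conjecture 1.1]{Liu}, the Gopakumar-Vafa invariant $\GV_{g,d}$ of $X$ should vanish as soon as the genus $g$ exceeds
$$
\beta(d):=\frac{d^2}{2n}+\frac d2+1.
$$

Liu and Ruan proved this for the quintic, where they also described the curves of genus $\beta(d)$ for $d>5$ \cite{LR}.
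The complete intersection of type $(2,4)$ is known too (see the introduction of \cite{Liu}).
For more general $X$, weaker bounds were obtained in \cite{Liu}, \cite{DRS1} and \cite{LLPZ}. All these works use tilt-stability.
In \cite{DRS2}, building on \cite{DRS1}, Di Gennaro, Rapagnetta and Sabatino settled all complete intersections for $d\gg n$.
The purpose of this note is to give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{GV}
Let $X\subset\Ps^r$ be a smooth complete intersection Calabi-Yau threefold of degree $n$.
If $d>10n$ and $g>\beta(d)$, then $\GV_{g,d}=0$.
\end{theorem}

The vanishing rests on a bound for the arithmetic genus $p_a(C)=1-\chi(\cO_C)$.
By a \emph{curve} we mean any closed subscheme of dimension $1$.

\begin{theorem}\label{main}
Let $X$ be as in Theorem \ref{GV}. Every curve $C\subset X$ of degree $d>10n$ satisfies
$$
p_a(C)\leq\beta(d).
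$$
The curves attaining the bound are exactly the complete intersections $X\cap H\cap F$, with $H$ a hyperplane and $F$ a hypersurface.
\end{theorem}

The same proof gives the more general statement of \cite{DRS2}.
If $\epsilon$ is the remainder of $d$ modulo $n$, put
$$
\psi(d):=\frac{\epsilon(n-\epsilon)}{2n}-2.
$$
Note that $\psi(d)\leq \frac n8-2$, with equality only for $\epsilon=\frac n2$.

\begin{theorem}\label{general}
Let $X\subset\Ps^r$ be a smooth Calabi-Yau threefold of degree $n$, with $\operatorname{Pic}X=\mathbb Z\cdot\cO_X(1)$ and
$h^0(\cO_X(1))\geq \frac n2$. Let $C\subset X$ be a curve of degree $d>2n^2+10n$.
If $\psi(d)\leq0$, then $p_a(C)\leq\beta(d)$.
If $\psi(d)<0$ and $p_a(C)=\beta(d)$, then $n$ divides $d$, and $C$ is the intersection of a divisor in $|\cO_X(1)|$ with a divisor in $|\cO_X(d/n)|$.
\end{theorem}

\begin{remark}\label{remarks}
$(i)$ Set $h=h^0(\cO_X(1))$. The threefolds of Theorem \ref{GV} have type $(5)$, $(2,4)$, $(3,3)$, $(2,2,3)$ or $(2,2,2,2)$, and correspondingly
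$$
(n,h)=(5,5),\ (8,6),\ (9,6),\ (12,7),\ (16,8).
$$
So $n\leq16$ and $n\leq 2h$. By the Lefschetz theorem, $\cO_X(1)$ generates their Picard group.

\smallskip
$(ii)$ For these threefolds $10n\leq160$, whereas the threshold given in \cite{DRS2} exceeds $10^{44}$.
For $d\leq 10n$ we obtain only the weaker bound (\ref{alld}) below.

\smallskip
$(iii)$ Theorem \ref{general} contains the assertions on extremal curves in \cite[Theorem 1.3]{DRS2}.
Indeed $\psi(d)<0$ if $n\mid d$, if $n<16$, or if $n=16$ and $\epsilon\neq8$; and for $n$ square-free, $\beta(d)\in\mathbb Z$ forces $n\mid d$.
If $X$ is linearly normal and $d\geq4n^2$, the two divisors are cut out by a hyperplane and a hypersurface, since the ideal sheaf of $X$ is $(4n-6)$-regular
\cite[Theorem 3.12]{BM}.
\end{remark}

The proof in \cite{DRS2} has two stages. First, \cite[Corollary 3.3]{DRS1}, which depends on Liu's wall-crossing method, reduces the problem to curves in a hyperplane.
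These are then studied by means of Clifford's theorem, the theorems of Hopf and Vosper, Chow forms, and a separate six-step analysis of type $(2,2,2,2)$.

We use none of these results. Following Castelnuovo, we replace $C$ at once by the finite scheme $\Gamma=C\cap Y$, where $Y$ is a very general hyperplane section of $X$.
If $\Gamma$ lies on a hyperplane section of $Y$, we conclude by duality and the general position theorem. Type $(2,2,2,2)$ then requires only the further remark that two conics meet in four points (Section \ref{sdeg}).
Otherwise, Bogomolov's inequality on $Y$ lets us remove points from $\Gamma$, one at a time and at a controlled cost, until we are in the first case (Section \ref{snondeg}).

Several ideas are borrowed. Formula (\ref{formula}), the division into cases that follows it, and inequality (\ref{xy}) are adapted from \cite{DRS2}; our choice of twist is different, and this removes several cases.
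Our proof of (\ref{xy}) imitates the classical treatment of equality in Clifford's theorem \cite[Chapter III, \S1]{ACGH}.
Step 1 of Lemma \ref{remove} is Reider's method \cite{Re}, as extended to finite subschemes in \cite{BS}.
This method was applied to complete intersections by Lazarsfeld \cite{La}, and Hotchkiss, Lau and Ullery used it to force points into a hyperplane \cite{HLU}.
The passage from the genus bound to Theorem \ref{GV} follows \cite{LR} and \cite{Liu}.

Without the hypotheses on $h$ and $\psi$ we get the following bound. In \cite{DRS2} it appears with $\frac{11}{24}n+3$ in place of $\frac n3$.

\begin{corollary}\label{coarse}
Let $X\subset\Ps^r$ be a smooth Calabi-Yau threefold of degree $n$, with $\operatorname{Pic}X=\mathbb Z\cdot\cO_X(1)$.
Every curve $C\subset X$ of degree $d>2n^2+10n$ satisfies $p_a(C)\leq\beta(d)+\frac n3$.
\end{corollary}

\section{Notations and preliminary results}

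$(i)$ Throughout, $X$ is as in Corollary \ref{coarse}, embedded by the complete system $|\cO_X(1)|$, and $h=h^0(\cO_X(1))$.
A \emph{form} of degree $t$ is a section of $\cO_X(t)$, or a restriction of one.
When $X$ is a complete intersection, every form comes from a homogeneous polynomial.
Since $\operatorname{Pic}X$ is discrete, $H^1(\cO_X)=0$. Kodaira vanishing and Serre duality then give $H^1(\cO_X(t))=H^2(\cO_X(t))=0$ for all $t$.

\smallskip
$(ii)$ We rely on three classical theorems.

\smallskip
$\bullet$ \emph{Noether-Lefschetz} (\cite{Mo}; see also \cite{RS}). Let $Y$ be a very general member of a very ample complete linear system on a smooth projective threefold $X$.
If $h^{2,0}(Y)>h^{2,0}(X)$, then $\operatorname{Pic}X\to\operatorname{Pic}Y$ is an isomorphism.

\smallskip
$\bullet$ \emph{Bogomolov} \cite[Theorem 3.4.1]{HL}. On a smooth polarized surface, a vector bundle of rank two with $c_1^2>4c_2$ is not slope-semistable.

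\smallskip
$\bullet$ \emph{General position} \cite[Chapter III, \S1]{ACGH}. A general hyperplane meets a non-degenerate integral curve in $\Ps^N$ in distinct smooth points, any $N$ of which are linearly independent.

\smallskip
$(iii)$ Let $Y$ be a very general hyperplane section of $X$. Then $\omega_Y=\cO_Y(1)$, and $H^1(\cO_Y(t))=0$ for all $t$.
As $h^{2,0}(Y)=h-1>0=h^{2,0}(X)$, we have $\operatorname{Pic}Y=\mathbb Z\cdot\cO_Y(1)$.
Hence \emph{every} hyperplane section $\Sigma$ of $Y$ is integral. It is a Gorenstein curve of degree $n$ and arithmetic genus $n+1$, with
$$
\omega_\Sigma=\cO_\Sigma(2),\qquad \chi(\cO_\Sigma(t))=n(t-1),\qquad h^0(\cO_\Sigma(1))=h-2.
$$
By the vanishings above, all sections of $\cO_Y(t)$ and of $\cO_\Sigma(t)$ are forms.
For a torsion-free sheaf $\mathcal F$ on $\Sigma$, duality reads $h^i(\mathcal F)=h^{1-i}(\mathcal F^\vee(2))$.
A non-zero map between torsion-free sheaves of rank one on $\Sigma$ is injective.

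\smallskip
$(iv)$ For a subscheme $Z\subset X$, let $h_Z(t)$ be the rank of $H^0(\cO_X(t))\to H^0(\cO_Z(t))$.
For a finite subscheme $\Gamma\subset Y$ of degree $d>0$, set
$$
G(\Gamma)=\sum_{t\geq1}\bigl(d-h_\Gamma(t)\bigr),\qquad \rho(\Gamma)=G(\Gamma)-\beta(d).
$$
We call $\Gamma$ \emph{degenerate} if it is contained in a hyperplane section of $Y$.
A subscheme of codimension two in $X$, or in $Y$, is \emph{of type $(1,k)$} if it is the zero scheme of a linear form and a form of degree $k$.
By adjunction, a curve of type $(1,k)$ has degree $d=kn$ and arithmetic genus $\frac{d(k+1)}2+1=\beta(d)$.

\smallskip
$(v)$ Given a curve $C\subset X$ of degree $d$, we choose $Y$ as in $(iii)$, containing no associated point of $C$.
We call $\Gamma=C\cap Y$ the \emph{section} of $C$. It has degree $d$. The next lemma goes back to Castelnuovo.

\begin{lemma}\label{cast}
We have $p_a(C)\leq\beta(d)+\rho(\Gamma)$. If equality holds and $\Gamma$ is of type $(1,k)$, then so is $C$.
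\end{lemma}

\begin{proof}
The exact sequence $0\to\cI_{C/X}(t-1)\to\cI_{C/X}(t)\to\cI_{\Gamma/Y}(t)\to0$ shows that
$$
h_C(t)-h_C(t-1)\geq h_\Gamma(t),
$$
with equality exactly when $H^0(\cI_{C/X}(t))\to H^0(\cI_{\Gamma/Y}(t))$ is onto.
We have $h_C(0)=1$, and $h_C(T)=dT+1-p_a(C)$ for $T\gg0$. Summing over $1\leq t\leq T$ gives $p_a(C)\leq G(\Gamma)$.

In case of equality, the two equations of $\Gamma$ lift to forms vanishing on $C$.
Their zero scheme $C'$ meets the ample divisor $Y$ in $\Gamma$, so it is a curve of type $(1,k)$. It has degree $d$ and contains $C$.
By the inequality just proved, $p_a(C')\leq G(\Gamma)=p_a(C)$; and $\cO_{C'}\to\cO_C$ has a kernel of finite length, which is zero because $C'$ is Cohen-Macaulay. So $C=C'$.
\end{proof}

\section{The proof of Theorem \ref{main} in the degenerate case}\label{sdeg}

\begin{proposition}\label{deg}
Let $\Gamma\subset Y$ be a degenerate finite subscheme of degree $d>0$. At least one of the following holds:

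\smallskip
(a) $\Gamma$ is of type $(1,k)$ for some $k$, and $\rho(\Gamma)=0$;

(b) $\rho(\Gamma)<\frac n2-h$;

(c) $\rho(\Gamma)\leq\psi(d)$.

\smallskip\noindent
If $X$ is a complete intersection, then either (a) holds or $\rho(\Gamma)<0$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a hyperplane section of $Y$ containing $\Gamma$, and let $\cI\subset\cO_\Sigma$ be the ideal sheaf of $\Gamma$.
Let $k\geq1$ be the \emph{least} integer with $H^0(\cI(k))\neq0$. Put $\cA=\cI(k)$ and $\delta=kn-d$, so that $\chi(\cA)=\delta-n$, and set
$$
x=h^0(\cA),\qquad y=h^0(\cA^\vee(1)),\qquad z=h^0(\cA^\vee).
$$
Choose a non-zero section $u\colon\cO_\Sigma\to\cA$. Its cokernel has length $\delta$, so $\delta\geq0$. Its dual embeds $\cA^\vee$ in $\cO_\Sigma$.

For every $t$ we have $d-h_\Gamma(t)=h^1(\cI(t))-h^1(\cO_\Sigma(t))$, and $\sum_{t\geq1}h^1(\cO_\Sigma(t))=h-1$.
By Riemann-Roch, $h^1(\cI(t))$ equals $d-n(t-1)$ for $t<k$, and $d-n(k-1)+x$ for $t=k$.
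By duality it equals $y$ for $t=k+1$ and $z$ for $t=k+2$, and it vanishes for larger $t$.
Hence $G(\Gamma)=kd-n\binom k2+x+y+z-(h-1)$. Substituting $k=(d+\delta)/n$, we find
\begin{equation}\label{formula}
\rho(\Gamma)=\frac{\delta(n-\delta)}{2n}+x+y+z-h.
\end{equation}
Let $\Lambda$ be a general hyperplane section of $\Sigma$. It consists of $n$ distinct smooth points.

\medskip
$\bullet$ \emph{First case: $z>0$.}
The composite of $u$ with a non-zero map $\cA\to\cO_\Sigma$ is a non-zero constant, so both maps are isomorphisms.
Thus $\Gamma$ is cut out on $\Sigma$ by a form of degree $k$. Moreover $\delta=0$, $x=z=1$ and $y=h-2$. This gives (a).

\medskip
$\bullet$ \emph{Second case: $z=y=0$.}
Here $h^0(\cA(1))=\chi(\cA(1))=\delta$.
Trivialize $\cA|_\Lambda$ by $u$, and $\cO_\Lambda(1)$ by a linear form $\ell_0$ with no zero on $\Lambda$.
Restriction maps $H^0(\cA)$ and $H^0(\cA(1))$ onto subspaces $U_0$ and $U_1$ of the algebra $\mathbb C^n$ of functions on $\Lambda$.
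The kernels are $H^0(\cA(-1))=0$ and $H^0(\cA)$, so
$$
\dim U_0=x,\qquad \dim U_1=\delta-x.
$$
We have $1\in U_0$, and $(\ell/\ell_0)U_0\subseteq U_1$ for every linear form $\ell$.
In particular $U_0\subseteq U_1$, so $x\leq\delta/2$. By (\ref{formula}),
$$
\rho(\Gamma)\leq \frac{\delta(n-\delta)}{2n}+\frac\delta2-h=\frac n2-h-\frac{(n-\delta)^2}{2n}.
$$
This gives (b), unless $\delta=n$ and $x=n/2$. In that event $U_0=U_1$ is stable under multiplication by the functions $\ell/\ell_0$, which generate the algebra $\mathbb C^n$.
As $1\in U_0$, we get $x=n$, a contradiction.

\medskip
$\bullet$ \emph{Third case: $z=0$ and $y>0$.}
Choose a non-zero map $v\colon\cA\to\cO_\Sigma(1)$. Then $v$ and the dual of $u$ give isomorphisms
$$
\cA\cong\cI_{Z/\Sigma}(1),\qquad \cA^\vee\cong\cI_{Z'/\Sigma},
$$
for finite subschemes $Z$ and $Z'$ on which the linear form $v\circ u$ vanishes.
They are non-empty, because $h^0(\cA(-1))=h^0(\cA^\vee)=0$.
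From $\chi(\cA)=\delta-n$ and $\chi(\cA^\vee(2))=n-\delta$ we get
$$
\deg Z=n-\delta,\qquad \deg Z'=\delta.
$$
The curve $\Sigma$ spans a space $\Ps^N$ with $N=h-3$. In it, the linear spans of $Z$ and $Z'$ have codimension $x$ and $y$ respectively. In particular $x,y\leq N$.
All this holds for every choice of non-zero $u$ and $v$. Also $n>N$, since $\Sigma$ is not a rational normal curve. We claim that
\begin{equation}\label{xy}
x+y\leq N+1=h-2.
\end{equation}

Suppose instead that $(x-1)+(y-1)\geq N$. Then $x,y\geq2$.
Take $N$ points of $\Lambda$, and divide them into two groups, of at most $x-1$ and at most $y-1$ points.
Choose $u\neq0$ vanishing on the first group and $v\neq 0$ vanishing on the second.
By general position, $v\circ u$ is an equation of $\Lambda$. So $Z$ and $Z'$ are subsets of $\Lambda$.
Neither spans a hyperplane, so by general position each consists of independent points.
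Hence
$$
n=\deg Z+\deg Z'=(N+1-x)+(N+1-y)\leq N,
$$
a contradiction. This proves (\ref{xy}).
Since $0<\delta<n$ and $\delta\equiv-d \pmod n$, formula (\ref{formula}) now gives (c).

\medskip
Finally, let $X$ be a complete intersection. By Remark \ref{remarks}, $(i)$, we have $\rho(\Gamma)<0$ in the second case,
and also in the third, unless $n=16$ and $\delta=8$.
For $n=16$ the curve $\Sigma\subset\Ps^5$ is cut out by quadrics. A plane therefore meets it in a finite scheme cut out by conics, which has degree at most $4$.
If $\delta=8$, both $Z$ and $Z'$ have degree $8$, so neither lies in a plane. Thus $x,y\leq2$, and (\ref{formula}) gives $\rho(\Gamma)\leq2+4-8<0$.
\end{proof}

Together with Lemma \ref{cast}, this proves Theorem \ref{main} for curves whose section is degenerate, whatever their degree.

\section{The proof of Theorem \ref{main} in the non-degenerate case}\label{snondeg}

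The difference $\beta(d)-\beta(d-1)$ is about $d/n$. We show that a non-degenerate scheme has a point whose contribution to $G$ is at most about half of this.

\begin{lemma}\label{remove}
Let $\Gamma\subset Y$ be a non-degenerate finite subscheme of degree $d$. There is a subscheme $\Gamma'\subset\Gamma$ of degree $d-1$ such that
$$
G(\Gamma)\leq G(\Gamma')+\frac d{2n}+3.
$$
\end{lemma}

\begin{proof}
All ideal sheaves are taken on $Y$. Put $m=\lfloor d/(2n)\rfloor+3$. Then
\begin{equation}\label{m}
d<2(m-2)n\leq\frac{m^2n}4.
\end{equation}
For $Z\subseteq\Gamma$ set
$$
R(Z)=\operatorname{Ext}^1(\cI_Z(m),\cO_Y)=H^1(\cI_Z(m+1))^\vee.
$$
This space has dimension $\deg Z-h_Z(m+1)$. An inclusion $Z'\subseteq Z$ induces an inclusion $R(Z')\subseteq R(Z)$, because $\cI_{Z'}/\cI_Z$ has finite support.

\medskip
$\bullet$ \emph{Step 1. Let $0\neq\xi\in R(\Gamma)$, and let $Z\subseteq\Gamma$ be minimal with $\xi\in R(Z)$. Then $Z$ is degenerate, and $\deg Z\geq(m-1)n$.}

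\smallskip
The scheme $Z$ is non-empty, and $\xi$ defines an extension
$$
0\to\cO_Y\to\cE\to\cI_Z(m)\to0.
$$
The induced section of the vector bundle $\cE^{\vee\vee}$ vanishes on a finite scheme $Z'$, and has cokernel $\cI_{Z'}(m)$.
The inclusion $\cE\subseteq\cE^{\vee\vee}$ shows that $Z'\subseteq Z$ and $\xi\in R(Z')$.
By minimality $Z'=Z$, and so $\cE$ is locally free.

We have $c_1(\cE)^2=m^2n$ and $c_2(\cE)=\deg Z\leq d$. By (\ref{m}) and Bogomolov's theorem, $\cE$ is unstable.
Since $\operatorname{Pic}Y=\mathbb Z\cdot\cO_Y(1)$, there is an exact sequence
$$
0\to\cO_Y(m-s)\to\cE\to\cI_W(s)\to0
$$
with $W$ finite and $s<m/2$. As $m-s>0$, the composite $\cO_Y(m-s)\to\cE\to\cI_Z(m)$ is non-zero.
So a non-zero form of degree $s$ on $Y$ vanishes on $Z$, and $s\geq1$. Computing $c_2(\cE)$ from the last sequence, we get
$$
s(m-s)n\leq\deg Z\leq d<2(m-2)n.
$$
This excludes $2\leq s<m/2$. Hence $s=1$, and both assertions follow.

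\medskip
$\bullet$ \emph{Step 2. There is a hyperplane section $\Sigma$ of $Y$ with $R(\Gamma\cap\Sigma)=R(\Gamma)$.}

\smallskip
If $R(\Gamma)=0$, any $\Sigma$ will do. Otherwise, let $Z_1\subset\Sigma_1$ and $Z_2\subset\Sigma_2$ be given by Step 1 for two non-zero elements of $R(\Gamma)$.
If the integral curves $\Sigma_1$ and $\Sigma_2$ were distinct, they would meet in a scheme of degree $n$. We would then have
$$
d\geq\deg Z_1+\deg Z_2-\deg(Z_1\cap Z_2)\geq(2m-3)n,
$$
against (\ref{m}). So one hyperplane section serves for all elements of $R(\Gamma)$.

\medskip
$\bullet$ \emph{Step 3. Conclusion.}

\smallskip
Since $\Gamma\not\subset\Sigma$, we may choose $\Gamma'$ of degree $d-1$ with $\Gamma\cap\Sigma\subseteq\Gamma'\subset\Gamma$.
Then $R(\Gamma')=R(\Gamma)$, that is, $h_\Gamma(m+1)=h_{\Gamma'}(m+1)+1$. So some form of degree $m+1$ vanishes on $\Gamma'$ and not on $\Gamma$.
Multiplying it by powers of a linear form with no zero on $\Gamma$, we get $h_\Gamma(t)=h_{\Gamma'}(t)+1$ for all $t>m$.
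Therefore
$$
G(\Gamma)-G(\Gamma')=\sum_{t=1}^m\bigl(1-h_\Gamma(t)+h_{\Gamma'}(t)\bigr)\leq m\leq \frac d{2n}+3.
$$
\end{proof}

\begin{proposition}\label{nondeg}
Let $\Gamma\subset Y$ be a non-degenerate finite subscheme of degree $d$. There is a degenerate subscheme $\Gamma_0\subset\Gamma$, of degree $e$ with $0<e<d$, such that
$$
\rho(\Gamma)\leq\rho(\Gamma_0)+\frac{(d-e)(10n-d)}{4n}.
$$
\end{proposition}

\begin{proof}
As $\beta(d)-\beta(d-1)=\frac{2d-1}{2n}+\frac12$, Lemma \ref{remove} says that
$$
\rho(\Gamma)\leq\rho(\Gamma')+\frac{5n-(d-1)}{2n}.
$$
Repeat until the remaining scheme $\Gamma_0$ is degenerate. A single point is degenerate, so $e=\deg\Gamma_0\geq1$. Then
$$
\rho(\Gamma)-\rho(\Gamma_0)\leq\sum_{j=e}^{d-1}\frac{5n-j}{2n}=\frac{(d-e)(10n-d-e+1)}{4n}\leq\frac{(d-e)(10n-d)}{4n}.
$$
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that the section $\Gamma$ of $C$ is non-degenerate, and take $\Gamma_0$ as above.
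Proposition \ref{deg} gives $\rho(\Gamma_0)\leq0$. Since $d>10n$, Proposition \ref{nondeg} gives $\rho(\Gamma)<0$.
By Lemma \ref{cast}, $p_a(C)<\beta(d)$.
\end{proof}

\section{The proof of Theorem \ref{GV}}

\begin{proof}[Proof of Theorem \ref{GV}]
For $d\leq10n$, Propositions \ref{deg} and \ref{nondeg} give $\rho(\Gamma)\leq \frac{d(10n-d)}{4n}$.
Hence a curve $C\subset X$ of any degree $d$ satisfies
\begin{equation}\label{alld}
p_a(C)-1\leq b(d):=\max\left\{\frac{d^2}{2n}+\frac d2,\ \frac{d^2}{4n}+3d\right\}.
\end{equation}
We have $b(d)=\beta(d)-1$ for $d\geq10n$. As $b(d)/d$ is increasing, $b(d_1)+b(d_2)\leq b(d_1+d_2)$.

Let $P_{\chi,d}$ be the Pandharipande-Thomas invariant of $X$ \cite{PT}. It is the virtual count of the maps $\cO_X\to\mathcal F$ with cokernel of finite length,
where $\mathcal F$ is a pure one-dimensional sheaf of degree $d$ and Euler characteristic $\chi$.
For fixed $d$, only finitely many $\GV_{g,d}$ are non-zero \cite{DIW}. The Gromov-Witten/Pairs correspondence for complete intersections \cite{PP} then takes the form
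\begin{equation}\label{PT}
\log\Bigl(1+\sum_{d\geq1,\,\chi\in\mathbb Z}P_{\chi,d}\,q^\chi w^d\Bigr)
=\sum_{d,j\geq1,\,g\geq0}\frac{\GV_{g,d}}j\bigl(2-(-q)^j-(-q)^{-j}\bigr)^{g-1}w^{jd}
\end{equation}
in $\mathbb Q((q))[[w]]$ (compare with \cite[Section 1.3]{LR}).

The image of a pair $\cO_X\to\mathcal F$ is the structure sheaf of a curve $C$ of degree $d$. By (\ref{alld}), $\chi(\mathcal F)\geq\chi(\cO_C)\geq-b(d)$.
So $P_{\chi,d}=0$ for $\chi<-b(d)$. Since $b$ is superadditive, every monomial $q^\chi w^d$ on the left of (\ref{PT}) also has $\chi\geq-b(d)$.

We show by induction on $d$ that $\GV_{g,d}\neq0$ implies $g-1\leq b(d)$. Consider the coefficient of $w^d$ on the right of (\ref{PT}).
By induction, the terms with $j\geq2$ involve only exponents of $q$ that are at least $-j\,b(d/j)\geq-b(d)$.
If $g$ is the largest genus with $\GV_{g,d}\neq0$, the sum of the terms with $j=1$ has lowest exponent exactly $1-g$.
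Hence $1-g\geq-b(d)$. For $d>10n$ this says that $g\leq\beta(d)$.
\end{proof}

\section{The proof of Theorem \ref{general} and of Corollary \ref{coarse}}

Let $C\subset X$ be a curve of degree $d>2n^2+10n$, with section $\Gamma$. Suppose first that $\Gamma$ is non-degenerate, and take $\Gamma_0$ as in Proposition \ref{nondeg}.
Each alternative of Proposition \ref{deg} implies $\rho(\Gamma_0)<\frac n2$. Therefore
$$
\rho(\Gamma)<\frac n2+\frac{10n-d}{4n}<0,
$$
and $p_a(C)<\beta(d)$. So in both proofs we may assume that $\Gamma$ is degenerate, and combine Proposition \ref{deg} with Lemma \ref{cast}.

\begin{proof}[Proof of Theorem \ref{general}]
If $h\geq\frac n2$ and $\psi(d)\leq0$, each of (a), (b), (c) gives $\rho(\Gamma)\leq0$, whence $p_a(C)\leq\beta(d)$.
If moreover $\psi(d)<0$ and $p_a(C)=\beta(d)$, only (a) is possible. Then $C$ is of type $(1,k)$, with $d=kn$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coarse}]
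As in \cite{DRS2}, we use Miyaoka's inequality $c_2(X)\cdot Y\geq0$ \cite[Theorem 1.1]{Mi}.
With Riemann-Roch it gives $h=\frac n6+\frac1{12}c_2(X)\cdot Y\geq\frac n6$.
Hence $\rho(\Gamma)\leq\max\left\{0,\ \frac n2-h,\ \frac n8-2\right\}\leq\frac n3$.
\end{proof}

\end{document}
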